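\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Test}{\mathsf{test}}
\newcommand{\Step}{\mathsf{step}}
\newcommand{\Sample}{\mathsf{sample}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Differentially private covering and network design\\ via noisy thresholds and random-order algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $\eps$-differentially private algorithm for weighted set cover with approximation ratio $O(\log n+(\log m)/\eps)$, for $n$ elements and $m$ sets. This closes a gap left by Gupta, Ligett, McSherry, Roth and Talwar in 2010, whose efficient algorithm pays the product of the two terms and is only approximately private. We then characterize the private approximability of all covering problems. With $N$ possible requests and constant $\eps$, the best private approximation ratio equals the best random-order online competitive ratio up to factors polylogarithmic in $N$. The reduction to online algorithms is efficient whenever the online algorithm is competitive against a linear relaxation. It yields private polylogarithmic approximations for group Steiner tree, node-weighted Steiner forest, multicut, and survivable network design with bounded requirements.
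\end{abstract}

\section{Introduction}

In a covering problem one buys a cheap collection of resources that satisfies every request in a given set. A request may ask for a set containing some element, for a path between two vertices, or for a cut separating them. Set cover and many network design problems have this form.

Requests come from people and may be sensitive, so it is natural to require differential privacy~\cite{DMNS}. An explicit solution cannot be both private and cheap, since it certifies that every request it fails to satisfy is absent. Gupta et al.~\cite{GLMRT} therefore introduced \emph{implicit} solutions. The algorithm publishes an instruction for each possible request, and pays only for the resources that the actual requests are told to use. For set cover it publishes an ordering of the sets, and each element uses the first set that contains it.

Costs are a basic obstacle in this model. One request can change the optimum by an unbounded factor, so adding noise to the objective does not give a multiplicative guarantee. Weighted set cover is the simplest problem for which efficient algorithms have remained far from the lower bounds. For network design problems that contain it, such as group Steiner tree, we know of no previous private algorithm with a subpolynomial ratio.

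\paragraph{Question:} Can weighted set cover be approximated privately and efficiently as well as unweighted set cover? More generally, which covering problems have good private approximations?

\subsection{Related work}

Gupta et al.~\cite{GLMRT} showed that the optimal private ratio for set cover, weighted or not, is $\Theta((\log m)/\eps)$ if running time is ignored and $\eps$ is not too small in terms of $m$. Their efficient algorithms are $(\eps,\delta)$-private. They pay an additional $\log n$ term for unit costs and an additional $\log n$ \emph{factor} for general costs. Ghazi et al.~\cite{GKKMS} obtained pure privacy and removed the dependence on $\delta$ for unit costs. To our knowledge the weighted bound has not been improved; see Table~\ref{tab}. Other work on implicit solutions treats metric facility location~\cite{EGLW} and fixed-parameter algorithms~\cite{KKM}.

\begin{table}[ht]
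\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\textbf{Reference} & \textbf{Costs} & \textbf{Privacy} & \textbf{Approximation ratio}\\ \hline
Gupta et al.~\cite{GLMRT} & unit & $(\eps,\delta)$ & $O(\log n+\log m\log(1/\delta)/\eps)$\\ \hline
Ghazi et al.~\cite{GKKMS} & unit & $\eps$ & $O(\log n+(\log m)/\eps)$\\ \hline
Gupta et al.~\cite{GLMRT} & general & $(\eps,\delta)$ & $O(\log n\,(\log m+\log\log n)\log(1/\delta)/\eps)$\\ \hline
\textbf{This paper} & general & $\eps$ & $O(\log n+(\log m)/\eps)$
\end{tabular}
\caption{Polynomial-time private algorithms for set cover.}\label{tab}
\end{table}

The known private algorithm for edge-weighted Steiner forest~\cite{GLMRT} is \emph{universal}~\cite{JLNRS}: it ignores the requests. Bhalgat, Chakrabarty and Khanna~\cite{BCK} proved that its ratio is optimal, by showing that strong lower bounds for universal algorithms carry over to private ones. Universal algorithms have polynomial ratio already for set cover, however, so they cannot answer the general question. Our answer is in terms of online algorithms, and parallels the equivalence of private and online learnability~\cite{ABLMM}.

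\subsection{Contributions}

Throughout, $0<\eps\le1$. There are $m$ resources, the private set of requests is $R$, and $n=|R|$.

\begin{theorem}\label{thm:sc}
There is a polynomial-time $\eps$-differentially private algorithm for weighted set cover that outputs an ordering of expected cost
\[
O\Big(\log\Delta+\frac{\log m}{\eps}\Big)\OPT(R),
\]
where $\Delta\le n$ is the largest number of elements of $R$ in one set.
\end{theorem}

The second term matches the lower bound of~\cite{GLMRT}. Ratio $o(\log n)$ is NP-hard even without privacy~\cite{DS}. The next theorem applies to every covering problem.

\begin{theorem}\label{thm:equiv}
Consider any covering instance with at most $N$ possible requests.
\begin{enumerate}
\item[(a)] If it has an $\alpha$-competitive random-order online algorithm, then it has an $\eps$-differentially private algorithm with approximation ratio $O(\alpha\log^4N/\eps)$.
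\item[(b)] If it has a $(1,N^{-2})$-differentially private algorithm with approximation ratio $\beta$, then it has an $O(\beta\log N)$-competitive random-order online algorithm.
\end{enumerate}
\end{theorem}

In particular, pure privacy and $(1,N^{-2})$-privacy allow the same ratios up to polylogarithmic factors. The algorithm in (a) is not efficient. It has an efficient counterpart when the online algorithm competes with a linear relaxation $\LP$.

\begin{theorem}\label{thm:lp}
Suppose that a covering instance lists its $N$ possible requests, has a compact linear relaxation, and has a polynomial-time random-order algorithm that is $\alpha$-competitive against that relaxation. Then there is an $\eps$-differentially private algorithm with polynomial expected running time and expected cost
\[
O\Big(\log^4N+\frac{\log^2N\,\log(mN)}{\eps}\Big)\cdot\alpha\cdot\LP(R).
\]
\end{theorem}

\begin{corollary}\label{cor}
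Let $\nu$ bound both the number of vertices of an undirected graph and the length of a public list of possible requests. Group Steiner tree, node-weighted Steiner forest and multicut have $\eps$-differentially private $(\log\nu)^{O(1)}/\eps$-approximations in polynomial expected time. So does edge-connectivity survivable network design with requirements at most $r$, with an extra factor $r$.
\end{corollary}

Our efficient algorithms repeatedly test whether the demand for some resource is high. A request is charged for privacy only when a test to which it contributes succeeds, and it then stops contributing. This accounting originates in~\cite{GLMRT} and was applied across geometric scales in private clustering~\cite{JNN,CNX}. We use its pure form due to Ghazi et al.~\cite{GKKMS}, and take from them the noisy threshold test, the passage from one-sided to two-sided privacy, and the use of a fresh sample in each phase.

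For set cover we weight an uncovered element by the cost of its cheapest set, as in the random-order algorithm of~\cite{GKL21}. Uncovered weight per unit cost then has sensitivity one, whatever the costs. The remaining difficulty is to pass from a sample to all of $R$. A union bound over solutions is too weak, because a solution may contain many cheap sets. We observe that one-sided privacy by itself transfers \emph{progress} from the sample to $R$, losing a factor of two. This is a one-sided case of the principle that privacy implies generalization~\cite{BNSSSU}.

In network design no single resource need be useful alone, so there is no greedy step to test. Instead we keep public weights on the possible requests and solve a penalized linear program for those weights. Its dual tells each request what it would pay for each resource. If the true requests overpay for nothing, duality bounds their remaining cost. Otherwise we raise the weights of all requests that would pay for an overpaid resource. A weight can double only $O(\log N)$ times, which bounds the privacy charge. The update is in the style of private multiplicative weights~\cite{HR} and its relative-error variant~\cite{PREM}. The online algorithm is used only at the end, to round on public data.

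\section{Preliminaries}

\subsection{Objective function}

A \emph{covering instance} is public. It has resources $[m]$, $m\ge2$, with positive costs $c_e$; free resources can be included in all solutions beforehand. It has a set $U$ of at most $N$ request \emph{types}, $N\ge2$. Each type $v$ has a nonempty family $\mathcal F_v\subseteq2^{[m]}$ of feasible sets, closed under taking supersets. For $Q\subseteq U$, $\OPT(Q)$ is the least cost of a set that is feasible for all of $Q$.

The private input is $R\subseteq U$. If several people have the same type we merge them, which preserves costs and privacy guarantees. The output assigns a set $\phi(v)\in\mathcal F_v$ to every $v\in U$. Its cost is $c(\phi(R))$, where $\phi(R)=\bigcup_{u\in R}\phi(u)$. The ratio is at most $\beta$ if $\E\,c(\phi(R))\le\beta\,\OPT(R)$ for all $R$. An empty input costs nothing, so we assume $R\ne\emptyset$ when bounding costs.

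In \emph{set cover} the resources are the sets. A type is a nonempty $v\subseteq[m]$ listing the sets that contain an element, and an ordering of $[m]$ assigns to $v$ its first member. Here we take $N=2^m$ and never enumerate $U$.

A \emph{compact linear relaxation} gives each type an upward-closed polyhedron $P_v\subseteq\mathbb R_{\ge0}^m$ that contains the indicator vectors of $\mathcal F_v$. It is described by a linear program of polynomial size, possibly with auxiliary variables. We put
\[
\LP(Q)=\min\Big\{\ip cx:x\ge0,\ x\in\bigcap_{v\in Q}P_v\Big\},\qquad
\rho_v(x)=\min\{\ip cz:z\ge0,\ x+z\in P_v\}.
\]
The \emph{residual} $\rho_v(x)$ is nonincreasing in $x\ge0$, and
\begin{equation}\label{eq:sub}
\LP(Q)\le\ip cx+\sum_{v\in Q}\rho_v(x).
\end{equation}
Both $\OPT$ and $\LP$ are monotone and subadditive, and $\LP\le\OPT$.

An \emph{online algorithm} $\A$ receives a sequence $\sigma$ of distinct types of unknown length. It maintains a growing set $X(\sigma)$, initially empty, that is feasible for all types received. It is \emph{$\alpha$-competitive in random order} against $Z\in\{\OPT,\LP\}$ if $\E\,c(X(\sigma))\le\alpha Z(Q)$ whenever $\sigma$ is a uniformly random ordering of a set $Q$. The default benchmark is $\OPT$, and $\alpha\ge1$.

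Given a run on $\sigma$, let $F_v(\sigma)$ be the set obtained by resuming a copy of that run with $v$ as the next request. If $v$ occurs in $\sigma$, let $F_v(\sigma)=X(\sigma)$. We write $d_v(\sigma)=c(F_v(\sigma)\setminus X(\sigma))$.

\subsection{Differential privacy}

\begin{definition}
An algorithm $M$ is $(\eps,\delta)$-differentially private if $\Pr[M(R)\in H]\le e^\eps\Pr[M(R')\in H]+\delta$ for every event $H$ and all $R,R'$ with $|R\triangle R'|=1$. We omit $\delta$ when it is zero. We call $M$ \emph{one-sided} if $\Pr[M(S\cup\{u\})\in H]\le2\Pr[M(S)\in H]$ for all $S$, $u$ and $H$.
\end{definition}

Privacy is preserved by post-processing, and the parameters $\eps$ add under adaptive composition. As usual, algorithms may toss coins with prescribed real biases.

\begin{lemma}[Exponential mechanism~\cite{MT}]\label{lem:em}
Let $\pi$ be positive public weights on a finite set, with total at most $2$. Let $q$ be a score such that adding a request increases each $q(o)$ by an amount in $[0,1]$. Drawing $o$ with probability proportional to $\pi(o)e^{-\eta q(o)}$ is $\eta$-differentially private, and $\E\,q(o)\le q(o^*)+\eta^{-1}\ln(2/\pi(o^*))$ for every $o^*$.
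\end{lemma}
\begin{proof}
Adding a request multiplies each numerator, and the normalizer, by a factor in $[e^{-\eta},1]$. By Jensen's inequality, $e^{\eta\E q}\le\E e^{\eta q}=\sum\pi/\sum\pi e^{-\eta q}\le2e^{\eta q(o^*)}/\pi(o^*)$.
\end{proof}

\subsection{Other technical tools}

For the benchmark $Z$ in use, write $\kappa_v=Z(\{v\})$. An instance is \emph{normalized} if $1\le\kappa_v<2N$ for all $v$.

\begin{lemma}\label{lem:bands}
It suffices to prove Theorems~\ref{thm:equiv}(a) and~\ref{thm:lp} for normalized instances.
\end{lemma}
\begin{proof}
If $\kappa_v=0$, the online algorithm serves $v$ for free, so we can set $\phi(v)=\emptyset$. Partition the other types into bands $U_i=\{v:(2N)^i\le\kappa_v<(2N)^{i+1}\}$, and solve each band independently after rescaling the costs. A request affects one band, so privacy is preserved.

Let $t$ be the highest band that meets $R$. Bands $t$ and $t-1$ each have $Z(R\cap U_i)\le Z(R)$. By subadditivity the lower bands contribute at most $N(2N)^{t-1}\le Z(R)$ in total. Hence $\sum_iZ(R\cap U_i)\le3Z(R)$.
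\end{proof}

For $V\subseteq U$ and an integer $t\ge1$, define a random sequence $\Sample(V,t)$ as follows. If $t>|V|$, it is a uniformly random ordering of $V$. Otherwise choose $s$ uniformly from $\{0,\dots,t-1\}$ and take a uniformly random sequence of $s$ distinct members of $V$. In both cases the length is at most $t-1$. Running a random-order algorithm on a sample to prepare for unseen requests is an idea from~\cite{GKL24}.

\begin{lemma}\label{lem:sample}
Let $\A$ be $\alpha$-competitive in random order against $Z$, and let $\sigma=\Sample(V,t)$. Then $\E\,c(X(\sigma))\le\alpha\,\E Z(\sigma)$. If $t>|V|$, then $d_v(\sigma)=0$ for all $v\in V$. Otherwise, for a uniformly random $t$-element set $Q\subseteq V$,
\[
\E\sum_{v\in V}d_v(\sigma)\le\frac{\alpha|V|}{t}\,\E Z(Q).
\]
\end{lemma}
\begin{proof}
Given its set of entries, $\sigma$ is in uniformly random order. This gives the first claim, and the second is immediate. For the third, let $\mu_j$ be the expected payment of $\A$ for the $j$th request of a random ordering of $Q$. Given $|\sigma|=s$, the sum has expectation $(|V|-s)\mu_{s+1}$. Average over $s$ and use $\sum_j\mu_j\le\alpha\,\E Z(Q)$.
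\end{proof}

\begin{lemma}[Dual prices]\label{lem:prices}
Given a compact linear relaxation, $x\ge0$, $T>0$, and positive weights $(w_v)_{v\in V}$, one can compute in polynomial time a vector $y\ge0$ and vectors $0\le g_v\le c$ such that
\begin{enumerate}
\item[(i)] $\ip cy\le\frac1T\sum_vw_v\rho_v(x)$;
\item[(ii)] $\sum_vw_vg_v\le Tc$ coordinatewise;
\item[(iii)] $\rho_v(x+y)\le\ip{g_v}{f}$ for all $v\in V$ and $f\in P_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Solve the following linear program and its dual:
\[
\min\ \ip cy+\frac1T\sum_vw_v\ip c{z_v}
\quad\text{subject to}\quad y,z_v\ge0,\quad f_v\in P_v,\quad x+y+z_v\ge f_v.
\]
Comparison with $y=0$ gives (i). Write the optimal multipliers of the last constraints as $w_vg_v/T\ge0$. Dual feasibility for $y$ is (ii), and for $z_v$ it is $g_v\le c$. By complementary slackness, $f_v$ minimizes $\ip{g_v}\cdot$ over $P_v$, and
\[
\ip{g_v}{f_v}=\ip{g_v}{x+y+z_v}\ge\ip{g_v}{z_v}=\ip c{z_v}\ge\rho_v(x+y).\qedhere
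\]
\end{proof}

\section{Lower bounds}

An algorithm that ignores its input can be polynomially bad. Take the $q^2$ points of an affine plane as types and its $q^2+q$ lines as sets of unit cost, and let $R$ be a random line. For any fixed assignment, fewer than one point of $R$ is assigned to the line $R$ in expectation. The other points use distinct lines. The ratio is therefore at least $q-1=\sqrt N-1$.

We now show that every lower bound for random-order algorithms is also a lower bound for private algorithms, up to a logarithmic factor.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(b)]
Modify the private algorithm so that whenever $c(\phi(v))>N\kappa_v$, it replaces $\phi(v)$ by an optimal solution for $\{v\}$. On input $S$, each replacement used by $S$ costs at most $c(\phi(S))/N$, so the total cost at most doubles. The resulting algorithm $M$ is equally private, has ratio $2\beta$, and always satisfies $c(\phi(v))\le N\kappa_v$.

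Let $u_1,\dots,u_n$ be a random ordering of $R$. Serve $u_1$ optimally. For $t=1,2,4,\dots$, compute $\phi=M(\{u_1,\dots,u_t\})$, and serve each request $u$ in positions $t+1,\dots,2t$ by buying $\phi(u)$.

Fix such a $t<n$ and condition on the set $Q$ of the first $\min(2t,n)$ requests. Then $S=\{u_1,\dots,u_t\}$ is a uniform $t$-element subset of $Q$. Fix an order on $U$, and for $u\in Q$ define
\[
h_u(\phi)=c\Big(\phi(u)\setminus\bigcup_{v\in Q,\ v<u}\phi(v)\Big)\in[0,N\,\OPT(R)].
\]
The sets in this expression are disjoint, so $\sum_{u\in Q}h_u=c(\phi(Q))$ and $\sum_{u\in S}h_u\le c(\phi(S))$.

A uniform $t$-element subset avoiding $u$ becomes a uniform one containing $u$ when a random member is exchanged for $u$. Two applications of privacy give
\[
\E[h_u\mid u\notin S]\le e^2\,\E[h_u\mid u\in S]+(1+e)N^{-2}\cdot N\,\OPT(R).
\]
Since $\Pr[u\in S]\ge1/2$, it follows that $\E h_u\le(1+e^2)\E[h_u1_{u\in S}]+4\,\OPT(R)/N$. Summing over $u\in Q$,
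\[
\E\,c(\phi(Q))\le(1+e^2)\,\E\,c(\phi(S))+4\,\OPT(R)=O(\beta)\OPT(R).
\]
There are $\lceil\log_2n\rceil$ values of $t$, and the first request costs at most $\OPT(R)$.
\end{proof}

For a $1$-differentially private algorithm the initial modification is unnecessary, and $u_1$ can be served using $M(\{u_1\})$. The reduction is then efficient, and works with $\LP$ in place of $\OPT$. So Theorem~\ref{thm:lp} has a converse as well.

\section{Algorithms}

The two efficient algorithms share an outer loop and the following notation.
\begin{itemize}
\item $s$, the \emph{state}: a public partial solution. It gives every type a residual $\rho_v(s)\ge0$. We write $W_Q(s)=\sum_{v\in Q}\rho_v(s)$.
\item $\Step(s,S)$: a procedure that uses a sample $S$ to produce a new state, without increasing any residual.
\item $\Test(\ell)$: a coin that \emph{accepts} with probability $\min\{1,2^{\ell-2L}\}$, for a parameter $L$. A rejection implies $\ell<2L$. An acceptance with $\ell<L$ is \emph{spurious}. Given the past, any test is a spurious acceptance with probability at most $2^{-L}$.
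\item $J=\lceil\log_2(2N^2)\rceil$, and the \emph{scales} $\Lambda=\{2N\cdot2^{-j}:1\le j\le J\}$. The intervals $(\lambda,2\lambda]$ for $\lambda\in\Lambda$ are disjoint and cover $(1/N,2N]$. Also $\sum_{\lambda\in\Lambda}2\lambda\le4N$.
\end{itemize}

\begin{algorithm}[ht]
\caption{Outer loop}\label{alg:outer}
\KwData{requests $R$, initial state $s_0$, procedure $\Step$}
$I\leftarrow\lceil\log_{4/3}N\rceil+1$\;
\For{$i=1,\dots,I$}{
 $p_i\leftarrow(\eps/8)(3/4)^{I-i}$\;
 Form a fresh sample $S$ by keeping each $u\in R$ independently with probability $p_i$\;
 $s_i\leftarrow\Step(s_{i-1},S)$\;
}
\KwRet{$s_I$}
\end{algorithm}

\subsection{Weighted set cover}\label{sec:algsc}

\paragraph{Step 1:} A state is a list of sets, initially empty. The residual $\rho_v(s)$ is $0$ if the list contains a member of $v$, and is $\kappa_v=\min_{e\in v}c_e$ otherwise. Run Algorithm~\ref{alg:outer} with Algorithm~\ref{alg:sc} as its step and $L=\lceil3\log_2m\rceil$. Since $N=2^m$, there are $I=O(m)$ phases, so this takes polynomial time.

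\begin{algorithm}[ht]
\caption{Set cover step}\label{alg:sc}
\KwData{list $s$, sample $S$}
\For{each $e\in[m]$ not in $s$, in a fixed order}{
 \If{$\Test\big(\sum_{u\in S:\,e\in u}\rho_u(s)/c_e\big)$ accepts}{append $e$ to $s$\;}
}
\KwRet{$s$}
\end{algorithm}

\paragraph{Step 2:} Turn the final list $e_1,\dots,e_r$ into an ordering. For $t=1,\dots,r$, first place all unplaced sets of cost at most $c_{e_t}/m$, in increasing order of cost. Then place $e_t$ if it is still unplaced. Finish with all remaining sets in increasing order of cost. The inserted blocks protect cheap requests from an expensive set that was accepted spuriously.

\subsection{Problems with a linear relaxation}\label{sec:alglp}

Assume that the instance is normalized for $\LP$. Put $L=\lceil\log_2(4N^3m)\rceil$ and $T=(J+1)L$.

\paragraph{Step 1:} A state is a vector $x\ge0$, initially zero, with residuals $\rho_v(x)$. Run Algorithm~\ref{alg:outer} with the following step. For each $\lambda\in\Lambda$, apply Algorithm~\ref{alg:lp} to $V_\lambda=\{v:\lambda<\rho_v(x)\le2\lambda\}$ and call the result $y_\lambda$. Return $x+\sum_\lambda y_\lambda$, with coordinate $e$ rounded up to a multiple of $1/(mc_e)$.

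\begin{algorithm}[ht]
\caption{Fractional step at one scale}\label{alg:lp}
\KwData{vector $x$, public set of types $V$, sample $S$}
$w_v\leftarrow2^{-J}$ for all $v\in V$\;
\For{$k=0,\dots,N-1$}{
 Compute $y$ and $(g_v)_{v\in V}$ from $x,T,w$ by Lemma~\ref{lem:prices}\;
 For all $v,e$, let $a_{v,e}=\lfloor Ng_{v,e}/c_e\rfloor/N$ if $w_v<1$, and $a_{v,e}=0$ otherwise\;
 Run $\Test\big(\sum_{u\in S\cap V}a_{u,e}/(J+1)\big)$ for $e=1,\dots,m$, stopping at the first acceptance\;
 \lIf{no test accepted}{\KwRet{$y$}}
 $w_v\leftarrow(1+a_{v,e})w_v$ for all $v\in V$, where $e$ is the accepted resource\;
}
\KwRet{$\sum_{v\in V}z_v$, where $z_v$ attains the minimum defining $\rho_v(x)$}
\end{algorithm}

\paragraph{Step 2:} Round the final vector $x$ by Algorithm~\ref{alg:round}. This step does not access $R$.

\begin{algorithm}[ht]
\caption{Public rounding}\label{alg:round}
\KwData{vector $x$, online algorithm $\A$ with ratio $\alpha$}
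$V\leftarrow U$, and $\tilde\rho_v\leftarrow\max\{\rho_v(x),1/N\}$ for all $v$\;
\While{$V\ne\emptyset$}{
 $\bar\rho\leftarrow\frac1{|V|}\sum_{v\in V}\tilde\rho_v$ and $t\leftarrow\lfloor\ip cx/\bar\rho\rfloor+1$\;
 Run $\A$ afresh on $\sigma=\Sample(V,t)$\;
 For each $v\in V$ with $d_v(\sigma)\le4\alpha\tilde\rho_v$, set $\phi(v)\leftarrow F_v(\sigma)$ and remove $v$ from $V$\;
}
\KwRet{$\phi$}
\end{algorithm}

\begin{claim}\label{clm:charge}
In every execution of Algorithm~\ref{alg:lp} and for every $v\in V$, the sum of $a_{v,e}$ over the accepted tests is at most $J+1$.
\end{claim}
\begin{proof}
Consider the last accepted test with $a_{v,e}>0$, and let $h$ be the sum over the earlier ones. Since $1+a\ge2^a$ on $[0,1]$, just before that test $2^{h-J}\le w_v<1$. Thus $h<J$, and the last term is at most $1$.
\end{proof}

\begin{claim}\label{clm:time}
Step 1 runs in polynomial time.
\end{claim}
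\begin{proof}
It solves polynomially many linear programs, so we need only bound the lengths of their coefficients. Each weight is $2^{-J}$ times at most $N$ factors of the form $1+j/N$ with $0\le j\le N$. Each $c_ex_e$ is a multiple of $1/m$. Its magnitude is polynomial, because $\ip c{y_\lambda}\le2\lambda N$ always holds, as shown in the proof of Lemma~\ref{lem:lpstep}.
\end{proof}

\subsection{Arbitrary covering problems}\label{sec:alggen}

Assume that the instance is normalized for $\OPT$. As in~\cite{BLR}, we apply the exponential mechanism to short lists of possible records. A \emph{plan} $\Sigma$ is a list of at most $J$ sequences, each consisting of distinct types. Write it as a string over $U\cup\{\#\}$, ending each sequence with $\#$, and let $|\Sigma|$ be the length of this string. With expectations over the coins of $\A$, define the public quantities
\[
\bar c(\Sigma)=\sum_{\sigma\in\Sigma}\E\,c(X(\sigma)),\qquad
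\bar d_v(\Sigma)=\min_{\sigma\in\Sigma}\E\,d_v(\sigma).
\]
An empty minimum is $\infty$.

\paragraph{Step 1:} For each $\lambda\in\Lambda$, draw a plan $\Sigma_\lambda$ by Lemma~\ref{lem:em}, with $\eta=\eps/J$ and
\[
\pi(\Sigma)=(2N+2)^{-|\Sigma|},\qquad
q_\lambda(\Sigma)=\frac{\bar c(\Sigma)}\lambda+\big|\{u\in R:\bar d_u(\Sigma)>\lambda\}\big|.
\]
There are at most $(N+1)^j$ strings of length $j$, so $\sum\pi\le2$.

\paragraph{Step 2:} Run $\A$ once on each sequence of each chosen plan. For every type let
\[
r_v=\min\Big\{\kappa_v,\ \min_{\lambda<\kappa_v}\bar d_v(\Sigma_\lambda)\Big\}.
\]
If $r_v=\kappa_v$, let $\phi(v)$ be an optimal solution for $\{v\}$. Otherwise let $\phi(v)=F_v(\sigma)$ for a sequence $\sigma$ that attains the minimum.

\section{Utility}

We first show that a one-sided step that is good for its sample makes the outer loop good for all of $R$. We then analyze the two steps, and finally the algorithm of Section~\ref{sec:alggen}. Both steps are one-sided by Lemma~\ref{lem:onesided}, whose proof uses nothing from this section.

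\begin{lemma}\label{lem:outer}
Fix $R$ and numbers $Z,a>0$, $b\ge1$, $\xi\ge0$ and $1\le\Delta\le N$ with $W_R(s_0)\le\Delta Z$. Let $C$ be a function on states with $C(s_0)=0$. Suppose that for every state $s$ the map $\Step(s,\cdot)$ is one-sided, and that for every $S\subseteq R$ the state $s'=\Step(s,S)$ satisfies
\[
W_S(s')\le bZ\ \text{ always},\qquad \E[C(s')-C(s)]\le W_S(s)/a+\xi Z.
\]
Then $\E W_R(s_I)\le12bZ/\eps$ and $\E\,C(s_I)\le O\big((b/a)\log(2\Delta)+I\xi\big)Z$.
\end{lemma}
\begin{proof}
Consider a phase with rate $p$, and condition on its initial state $s$. For $u\in R$ let $D_u=\rho_u(s)-\rho_u(s')$. This is a nonnegative function of the output $s'$. The rest of the sample is independent of whether $u\in S$, so one-sidedness gives $\E[D_u\mid u\in S]\le2\E[D_u\mid u\notin S]$. Hence
\[
\E D_u\ge\frac12\E[D_u\mid u\in S]=\frac1{2p}\E[D_u1_{u\in S}].
\]
Summing over $u\in R$,
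\[
W_R(s)-\E W_R(s')\ge\frac{\E[W_S(s)-W_S(s')]}{2p}\ge\frac{W_R(s)}2-\frac{bZ}{2p}.
\]
Put $p_{I+1}=\frac43p_I=\eps/6$ and $z_i=p_i\,\E W_R(s_{i-1})$. The last display gives $z_{i+1}\le\frac23z_i+\frac23bZ$. Since $p_1\le1/N$, we have $z_1\le Z$. By induction $z_i\le2bZ$ for all $i\le I+1$. The case $i=I+1$ is the first claim.

Phase $i$ increases $C$ by at most $z_i/a+\xi Z$ in expectation. Residuals never increase, so $z_i\le p_i\Delta Z$. The phases with $p_i\Delta\le1$ therefore contribute at most $4Z$ to $\sum_iz_i$. There are at most $1+\log_{4/3}\Delta$ other phases, and each contributes at most $2bZ$.
\end{proof}

\subsection{Weighted set cover}

Let $Z=\OPT(R)$ and $K=\max_{u\in R}\kappa_u\le Z$. For the analysis only, define $C(s)=\sum_{e\in s}\min\{c_e,mK\}$.

\begin{lemma}\label{lem:scstep}
Algorithm~\ref{alg:sc} satisfies the two inequalities in the hypothesis of Lemma~\ref{lem:outer} with $a=L$, $b=2L$ and $\xi=1/m$.
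\end{lemma}
\begin{proof}
At the end of the step, $\sum_{u\in S:\,e\in u}\rho_u(s')\le2Lc_e$ for every $e$. Indeed, the sum is zero if $e$ is in the list. Otherwise $e$ was rejected, and the sum has not increased since. Adding these inequalities over an optimal cover of $R$ gives $W_S(s')\le2LZ$.

An acceptance of $e$ that is not spurious decreases $W_S$ by at least $Lc_e$. Such sets therefore cost at most $W_S(s)/L$ in total. Spurious acceptances add at most $m2^{-L}\cdot mK\le Z/m$ to $C$ in expectation.
\end{proof}

\begin{lemma}\label{lem:order}
The ordering built from a list $s$ costs at most $2C(s)+W_R(s)$.
\end{lemma}
\begin{proof}
A set placed in one of the sorted blocks is preceded by all strictly cheaper sets. If $u\in R$ uses it, its cost is therefore $\kappa_u\le K$. So the used sets in the block before $e_t$ cost at most $m\min\{c_{e_t}/m,K\}$, and all such blocks together cost at most $C(s)$.

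If $e_t$ is placed in its own turn and $c_{e_t}\ge mK$, then all sets of cost at most $K$ precede it, and no request in $R$ uses it. So the sets placed in their own turn cost at most $C(s)$. Finally, a request $u$ that reaches the last block is not covered by $s$, and it pays $\kappa_u=\rho_u(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Privacy is Theorem~\ref{thm:privacy}. Charging each request to a set that covers it in an optimal solution gives $W_R(s_0)\le\Delta Z$. By Lemmas~\ref{lem:outer} and~\ref{lem:scstep}, $\E W_R(s_I)\le24LZ/\eps$. Since $I\xi=O(1)$, they also give $\E\,C(s_I)=O(\log(2\Delta))Z$. Now apply Lemma~\ref{lem:order}.
\end{proof}

\subsection{Problems with a linear relaxation}

Let $Z=\LP(R)\ge1$, let $x^*$ attain it, and let $C(x)=\ip cx$.

\begin{lemma}\label{lem:lpstep}
The step of Section~\ref{sec:alglp} satisfies the two inequalities in the hypothesis of Lemma~\ref{lem:outer} with $a=L/2$, $b=4TJ+1$ and $\xi=4$.
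\end{lemma}
\begin{proof}
Fix $\lambda$ and write $S_\lambda=S\cap V_\lambda$.

\emph{Residuals.} If Algorithm~\ref{alg:lp} reaches its last line, all residuals in $V_\lambda$ become zero. Otherwise all $m$ tests of its last iteration were rejected, so $\sum_{u\in S_\lambda}a_{u,e}<2T$ for every $e$. Consider $\sum_{u\in S_\lambda}g_{u,e}/c_e$. Requests with $w_u<1$ contribute at most $2T+1$, since each loses at most $1/N$ in the definition of $a_{u,e}$. Requests with $w_u\ge1$ contribute at most $T$, by Lemma~\ref{lem:prices}(ii). Thus $\sum_{u\in S_\lambda}g_u\le4Tc$. As $x^*\in P_u$ for all $u\in S$, part (iii) of that lemma gives
\[
\sum_{u\in S_\lambda}\rho_u(x+y_\lambda)\le\sum_{u\in S_\lambda}\ip{g_u}{x^*}\le4TZ.
\]
Requests outside every $V_\lambda$ have total residual at most $1\le Z$. Summing over the $J$ scales gives the value of $b$.

\emph{Cost.} The total weight starts at no more than $N2^{-J}\le1/(2N)$. By Lemma~\ref{lem:prices}(ii), an acceptance increases it by $\sum_vw_va_{v,e}\le T$. If the algorithm returns in iteration $k$, then there were $k$ acceptances, and part (i) gives
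\begin{equation}\label{eq:cost}
\ip c{y_\lambda}\le\frac{2\lambda}T\sum_vw_v\le2\lambda\Big(\frac1{2N}+k\Big).
\end{equation}
This is at most $2\lambda N$. The vector in the last line also costs at most $2\lambda N$.

An acceptance that is not spurious has $\sum_{u\in S_\lambda}a_{u,e}\ge T$. By Claim~\ref{clm:charge} there are at most $|S_\lambda|(J+1)/T=|S_\lambda|/L<N$ of these. So if no acceptance is spurious, then \eqref{eq:cost} holds with $k\le|S_\lambda|/L$. Some acceptance is spurious with probability at most $Nm2^{-L}$. Therefore
\[
\E\ip c{y_\lambda}\le2\lambda\Big(\frac1{2N}+\frac{|S_\lambda|}L+N^2m2^{-L}\Big).
\]
We have $\sum_\lambda2\lambda\le4N$ and $\sum_\lambda\lambda|S_\lambda|\le W_S(x)$. By the choice of $L$, the sum over all scales is at most $2W_S(x)/L+3$. Rounding up the coordinates adds at most $1$, and $4\le4Z$.
\end{proof}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:round} makes $O(\log N)$ iterations in expectation, and
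\[
\E\,c(\phi(R))\le O(\alpha\log N)\ip cx+4\alpha\,(W_R(x)+1).
\]
\end{lemma}
\begin{proof}
Condition on the start of an iteration. We have $(t-1)\bar\rho\le\ip cx<t\bar\rho$, and each entry of $\sigma$ is uniform in $V$. Lemma~\ref{lem:sample} and \eqref{eq:sub} give
\begin{align*}
\E\,c(X(\sigma))&\le\alpha\big(\ip cx+(t-1)\bar\rho\big)\le2\alpha\ip cx,\\
\E\sum_{v\in V}d_v(\sigma)&\le\frac{\alpha|V|}t\big(\ip cx+t\bar\rho\big)\le2\alpha\sum_{v\in V}\tilde\rho_v.
\end{align*}
A type that stays in $V$ has $\tilde\rho_v<d_v(\sigma)/(4\alpha)$. So the potential $\sum_{v\in V}\tilde\rho_v$ at least halves in expectation. It starts at no more than $2N^2$, and is at least $1/N$ while $V\ne\emptyset$. Iteration $j+1$ thus occurs with probability at most $2N^32^{-j}$, which proves the first claim.

It follows that the sets $X(\sigma)$ of all iterations have expected total cost $O(\alpha\log N)\ip cx$. Outside these sets, each $u\in R$ uses resources of cost at most $4\alpha\tilde\rho_u\le4\alpha(\rho_u(x)+1/N)$.
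\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
By Lemma~\ref{lem:bands} we may assume that the instance is normalized. Privacy is Theorem~\ref{thm:privacy}. Since $W_R(0)\le NZ$, we can apply Lemma~\ref{lem:outer} with $\Delta=N$ and the parameters of Lemma~\ref{lem:lpstep}. Here $b=O(J^2L)$, $b/a=O(J^2)$ and $I=O(\log N)$. The final vector therefore satisfies
\[
\E\ip cx=O(\log^3N)Z,\qquad \E W_R(x)=O\Big(\frac{\log^2N\log(mN)}\eps\Big)Z.
\]
Lemma~\ref{lem:round} now gives the cost, and together with Claim~\ref{clm:time} the running time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the standard relaxations, which are compact and upward closed. For group Steiner tree, $P_v$ consists of the edge capacities that support a unit flow from the root to the group. For node-weighted Steiner forest it consists of the vertex capacities that support a unit flow between the pair. For multicut it consists of the edge lengths under which the pair is at distance at least $1$. For survivable network design it consists of the $x$ for which the capacities $\min\{1,x_e\}$ support the required flow. The following competitive ratios against $\OPT$, attained in polynomial time for every fixed arrival order, and integrality gaps are known.
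\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
Problem & Competitive ratio & Integrality gap\\ \hline
Group Steiner tree & $O(\log^4\nu)$ \cite{AAABN} & $O(\log^3\nu)$ \cite{GKR,FRT}\\
Node-weighted Steiner forest & $O(\log^2\nu)$ \cite{BEV} & $O(\log\nu)$ \cite{BHL}\\
Multicut & $O(\log^3\nu\log\log\nu)$ \cite{AAABN} & $O(\log\nu)$ \cite{GVY}\\
Survivable network design & $\tilde O(r\log^3\nu)$ \cite{GKrR} & $2$ \cite{Jain}
\end{tabular}
\end{center}
Apply Theorem~\ref{thm:lp} with $\alpha$ equal to the product of the two entries.
\end{proof}

\subsection{Arbitrary covering problems}

Let $Z=\OPT(R)\ge1$.

\begin{lemma}\label{lem:plan}
For every $0<\lambda\le Z$ there is a plan $\Sigma^*$ with $\bar c(\Sigma^*)\le2\alpha JZ$, $|\Sigma^*|\le9\alpha JZ/\lambda$, and $\bar d_u(\Sigma^*)\le\lambda$ for all $u\in R$.
\end{lemma}
\begin{proof}
Let $t=\lceil8\alpha Z/\lambda\rceil\le9\alpha Z/\lambda$. For a nonempty $V\subseteq R$, draw $\sigma=\Sample(V,t)$. Call $v\in V$ \emph{bad} if $\E[d_v(\sigma)\mid\sigma]>\lambda$. By Lemma~\ref{lem:sample}, the expected number of bad types is at most $\alpha|V|Z/(t\lambda)\le|V|/8$. By Markov's inequality, more than half of $V$ is bad with probability at most $1/4$. Likewise $\E[c(X(\sigma))\mid\sigma]>2\alpha Z$ with probability at most $1/2$. Some sequence avoids both events.

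Starting with $V=R$, add such a sequence to the plan and replace $V$ by its bad types. After at most $\lfloor\log_2N\rfloor+1\le J$ repetitions, $V$ is empty. Each sequence occupies at most $t$ symbols.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(a)]
By Lemma~\ref{lem:bands} we may assume that the instance is normalized. Privacy is Theorem~\ref{thm:privacy}. A request $u\in R$ only uses plans at scales $\lambda<\kappa_u\le Z$. Given the plans, the expected cost is therefore at most $\sum_{\lambda<Z}\bar c(\Sigma_\lambda)+\sum_{u\in R}r_u$.

If $r_u>1/N$, take the scale with $\lambda<r_u\le2\lambda$. Then $\lambda<\kappa_u$, so $\bar d_u(\Sigma_\lambda)\ge r_u>\lambda$, and $u$ is counted in $q_\lambda(\Sigma_\lambda)$. The remaining requests contribute at most $1$. Hence
\[
\E\,c(\phi(R))\le1+\sum_{\lambda<Z}2\lambda\,\E\,q_\lambda(\Sigma_\lambda).
\]
For each of these at most $J$ scales, Lemmas~\ref{lem:em} and~\ref{lem:plan} give
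\[
\lambda\,\E\,q_\lambda(\Sigma_\lambda)\le2\alpha JZ+\frac J\eps\big(\lambda\ln2+9\alpha JZ\ln(2N+2)\big)=O\Big(\frac{\alpha\log^3N}\eps\Big)Z.\qedhere
\]
\end{proof}

\section{Privacy}

\begin{theorem}\label{thm:privacy}
The algorithms of Sections~\ref{sec:algsc}, \ref{sec:alglp} and~\ref{sec:alggen} are $\eps$-differentially private.
\end{theorem}

For the first two algorithms the argument is that of Ghazi et al.~\cite{GKKMS}. What must be checked is that each request contributes at most $1$ in total to the accepted tests of a step.

\begin{lemma}\label{lem:onesided}
For both steps and every state $s$, the map $\Step(s,\cdot)$ is one-sided.
\end{lemma}
\begin{proof}
A step accesses $S$ only through calls $\Test(\sum_{u\in S}h_u)$. The numbers $h_v\ge0$ are determined by $s$ and the earlier outcomes, and the output is determined by $s$ and all the outcomes. Fix a sequence of outcomes and a type $u\notin S$.

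The values $h_u$ at the accepted tests sum to at most $1$. In Algorithm~\ref{alg:sc}, only the first accepted set $e\in u$ can contribute, and it contributes at most $\kappa_u/c_e\le1$. In the fractional step, $u$ lies in at most one $V_\lambda$, and Claim~\ref{clm:charge} applies.

Adding $u$ to $S$ cannot increase the probability of a rejection. It multiplies the probability of an acceptance by at most $2^{h_u}$. The probability of the whole sequence therefore at most doubles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Fix the state before phase $i$ of Algorithm~\ref{alg:outer}, and let $u\notin R$. Let $P$ be the distribution of the next state on input $R$. On input $R\cup\{u\}$ the distribution is $(1-p_i)P+p_iP'$, where $P'$ is conditioned on $u$ being sampled. By Lemma~\ref{lem:onesided}, $0\le P'\le2P$ pointwise. The likelihood ratio thus lies in $[1-p_i,1+p_i]\subseteq[e^{-2p_i},e^{2p_i}]$. By composition, the outer loop has privacy parameter $2\sum_ip_i\le\eps$. In Sections~\ref{sec:algsc} and~\ref{sec:alglp}, Step 2 is post-processing.

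The algorithm of Section~\ref{sec:alggen} accesses $R$ only in its $J$ draws. Each is $(\eps/J)$-differentially private by Lemma~\ref{lem:em}.
\end{proof}

\end{document}
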